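\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bs}{\mathbf s}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\bbe}{\bar\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\iu}{\mathrm i}
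\newcommand{\su}{\mathrm{su}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted Yangian multiplets and eigenvectors of the\\ open supersymmetric Haldane--Shastry chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the open $\su(m|n)$ Haldane--Shastry chain is invariant under a twisted super Yangian, for all positive values of its two boundary parameters and every even spin reversal. The extended motifs of Carrasco, Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez are shown to label the irreducible multiplets of this algebra, each of which occurs once. We construct a basis of eigenvectors, one for each of their tableaux, and determine the joint spectrum of the higher Hamiltonians. The motif formula for the energies is lifted to an identity in the group algebra of the Weyl group, valid for every root system and hence in every representation. We also solve the chain whose two boundary couplings have opposite signs, and show that it has a hidden untwisted Yangian symmetry. This explains an $\su(2)$ invariance observed numerically by Bernard, Pasquier and Serban in 1995.
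\end{abstract}

\section{Introduction}

Spin chains with long-range couplings can now be built in the laboratory, and the few that are exactly solvable serve as benchmarks for the rest. The best known is the chain of Haldane and Shastry (HS) \cite{Ha88,Sh88}, with inverse-square exchange between equally spaced spins on a circle. Its solution rests on two structures. It is the strong coupling limit of the spin Sutherland model \cite{Po93}, and it commutes with a Yangian at every finite size \cite{HHTBP92,BGHP93}. The irreducible Yangian multiplets are labeled by binary sequences called motifs, which also give the eigenvalues of the higher Hamiltonians \cite{TH95}. The eigenvectors of the closed chain are by now understood in considerable detail \cite{LPS22,LS22,JLM26}.

Less is known about the open chain, which is attached to the root system $BC_N$. Bernard, Pasquier and Serban \cite{BPS95} treated spin $1/2$ on three uniform lattices. They found a monodromy matrix and a family of highest weight vectors, and obtained the degeneracy rules numerically. For one choice of couplings their data also indicated an $\su(2)$ symmetry, whose generators they could not find. For general sites, located at the zeros of a Jacobi polynomial, the partition function was computed in Ref.~\cite{EFGR05}, and the first twisted Yangian charges of an $\su(m)$-invariant reduction in Ref.~\cite{BFG16}. Carrasco, Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez \cite{CFGR20} then described the energies and degeneracies of the $\su(m|n)$ chain by means of extended motifs and restricted tableaux. Their description was extended to chemical potentials, and applied to the thermodynamics, in Ref.~\cite{FG22}. For arbitrary root systems commuting Hamiltonians are available \cite{Ch24}, and the energies in some small representations were found, partly numerically, in Ref.~\cite{CS02}.

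The motifs of Refs.~\cite{CFGR20,FG22} are extracted from a partition function, so they count states without identifying them. The authors of Ref.~\cite{CFGR20} suggested that a twisted Yangian lies behind the counting, and left its construction open.

The aim of this paper is to construct this symmetry and to decompose the Hilbert space under it. We attach to each extended motif a subspace with an explicit basis of eigenvectors (Theorem~\ref{thm.E}). These subspaces are irreducible and pairwise inequivalent modules over a twisted super Yangian (Theorem~\ref{thm.Y}). Thus the twisted Yangian generates \emph{all} the operators that commute with the Hamiltonians of the chain. There is no genericity assumption on the parameters. As far as we know, the irreducibility is new even for spin $1/2$.

The result extends in two directions. First, the motif formula is an operator identity that holds for every root system and every representation of its Weyl group (Theorem~\ref{thm.M}). Second, the same sites carry another solvable chain, in which the two boundary couplings have opposite signs. Its spectrum does not depend on the spin reversal, and it commutes with a full Yangian (Theorem~\ref{thm.O}). The unexplained symmetry of Ref.~\cite{BPS95} is a special case.

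Several of our tools are borrowed. We freeze Dunkl operators rather than partition functions, as was done for the closed chain in Refs.~\cite{BGHP93,TH95,LS22}, and our monodromy matrix has the form proposed in Ref.~\cite{BPS95}. The Hecke algebra modules that appear are calibrated in the sense of Ram \cite{Ra03}. They restrict to Solomon's descent representations \cite{So68}, and the filtration that produces them is related to that of Garsia and Stanton \cite{GS84}. The passage from Hecke modules to twisted Yangian modules is the Drinfeld functor of Refs.~\cite{CGM14,Lu23}. We prove directly what we need about it, along the lines of Arakawa's argument in type $A$ \cite{Ar99}.

The paper is organized as follows. Section~\ref{sec.model} defines the models. In Section~\ref{sec.motif} we diagonalize the Hamiltonian of an arbitrary root system. Sections~\ref{sec.vec} and~\ref{sec.Y} deal with the eigenvectors and the symmetry of the open chain, and Section~\ref{sec.opp} with opposite boundary couplings. Section~\ref{sec.exa} contains examples, and Section~\ref{sec.conc} our conclusions.

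\section{The model}\label{sec.model}

Let $V=\CC^{m|n}$ and $\cS=V^{\otimes N}$. We denote by $S_{ij}$ the graded permutation of the factors $i$ and $j$. For $X\in\End V$, we write $X_j$ for its action on the $j$-th factor, with the usual sign rule. The spin reversal $S$ may be any even unitary involution of $V$, and we set $\widetilde S_{ij}=S_iS_jS_{ij}$. Choose an orthonormal basis $\ket1,\dots,\ket{m+n}$ of bosonic and fermionic vectors such that
\[
 S\ket a=\sigma_a\ket a,\qquad \sigma_a=1\quad(a\le p),\qquad \sigma_a=-1\quad(a>p).
\]
The reversals of Ref.~\cite{CFGR20} are those for which $S$ has trace $0$ or $\pm1$ in each of the two sectors; in the notation used there, $p=m_\varepsilon+n_{\varepsilon'}$. The number operators $\cN_a=\sum_j(\ket a\langle a|)_j$ commute with all the $S_{ij}$ and $S_i$.

Given $\be,\be'>0$, let $\pi/2>\theta_1>\dots>\theta_N>0$ be the zeros of $P_N^{(\be-1,\be'-1)}(\cos2\theta)$. We consider the Hamiltonians
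\begin{equation}\label{H}
 H_\pm=\frac18\sum_{i\ne j}\bigg(\frac{1-S_{ij}}{\sin^2(\theta_i-\theta_j)}+\frac{1-\widetilde S_{ij}}{\sin^2(\theta_i+\theta_j)}\bigg)
 +\frac18\sum_i\bigg(\frac{\be}{\sin^2\theta_i}\pm\frac{\be'}{\cos^2\theta_i}\bigg)(1-S_i).
\end{equation}
The open HS chain of Ref.~\cite{CFGR20} is $H:=H_+$. The chain $H_-$ will not be needed until Section~\ref{sec.opp}. Up to an additive constant, changing the signs of both boundary couplings amounts to replacing $S$ by $-S$, so Eq.~\eqref{H} covers all four sign choices. We put
\begin{equation}\label{disp}
 \bbe=\tfrac12(\be+\be'),\qquad \rho_j=\bbe+N-j,\qquad \cE(j)=\rho_1+\dots+\rho_j=\tfrac12\,j(2\bbe+2N-j-1).
\end{equation}

A \emph{motif} is a vector $\de\in\{0,1\}^N$, and a \emph{bond vector} is a word $\bs\in\{1,\dots,m+n\}^N$. The motif $\de(\bs)$ of a bond vector is defined by
\[
 \de_j(\bs)=1\iff s_j>s_{j+1},\ \text{ or }\ s_j=s_{j+1}\text{ is fermionic},
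\]
where $s_{N+1}:=p+\frac12$. Bond vectors with motif $\de$ are the same thing as starred tableaux on the border strip of $\de$. The main result of Ref.~\cite{CFGR20} is that, for the reversals considered there, the numbers $\sum_j\cE(j)\de_j(\bs)$ list the eigenvalues of $H$ with their multiplicities.

The chain $H$ belongs to a larger family. Let $R$ be an irreducible root system of rank $N$ in a Euclidean space $\fa$, with Weyl group $W$ and reflections $r_\al$. Let $\al_j$ be the simple roots, $r_j=r_{\al_j}$, $\al^\vee=2\al/|\al|^2$, and let $\om_j$ be the fundamental weights of the weight lattice $P$. If $R$ is reduced, we take any $W$-invariant multiplicities $k_\al>0$. If $R=BC_N$, we take
\[
 k_{e_i\pm e_j}=1,\qquad k_{e_j}=\be-\be',\qquad k_{2e_j}=\be'.
\]
In both cases we set
\[
 \rho=\tfrac12\sum_{\al>0}k_\al\al,\qquad \kappa_j=\rho\cdot\al_j^\vee>0,\qquad \cE(j)=\rho\cdot\om_j>0 .
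\]
For $BC_N$ we have $\al_j=e_j-e_{j+1}$ and $\kappa_j=1$ if $j<N$, while $\al_N=e_N$ and $\kappa_N=2\bbe$. Since $\om_j=e_1+\dots+e_j$, the notation agrees with Eq.~\eqref{disp}.

The function $\sum_{\al>0}k_\al\log\sin(\al\cdot t/2)$ is strictly concave on the alcove $0<\al\cdot t<2\pi$ ($\al>0$) and tends to $-\infty$ on its boundary. It therefore has a unique critical point $t^*$, which satisfies
\begin{equation}\label{eq}
 \sum_{\al>0}k_\al\cot(\al\cdot t^*/2)\,\al=0 .
\end{equation}
For any finite-dimensional unitary representation $w\mapsto S_w$ of $W$ on a space $\cS$, define
\begin{equation}\label{HR}
 H=\frac18\sum_{\al>0}\frac{k_\al|\al|^2}{\sin^2(\al\cdot t^*/2)}\,(1-S_{r_\al}).
\end{equation}
For $BC_N$, Stieltjes' characterization of the Jacobi zeros \cite[\S6.7]{Sz75} gives $t^*=2(\theta_1,\dots,\theta_N)$, and Eq.~\eqref{HR} becomes $H_+$.

\section{Motif operators}\label{sec.motif}

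In this section $R$ and $\cS$ are arbitrary.

\subsection{Auxiliary operators}

Let $\cP$ be the span of the functions $e^\nu(t)=\exp(\iu\,\nu\cdot t)$, $\nu\in P$. They are defined on the torus $\fa/2\pi P^*$, where $P^*$ is the lattice dual to $P$, and $W$ acts by $(wf)(t)=f(w^{-1}t)$. For $\xi\in\fa$ put $\partial_\xi e^\nu=(\nu\cdot\xi)e^\nu$, and let
\[
 g_\al=(1-e^{-\al})^{-1}=\tfrac12-\tfrac\iu2\cot(\al\cdot t/2).
\]
Let $\sH$ be obtained from Eq.~\eqref{HR} by replacing $t^*$ with the variable $t$ and $S_{r_\al}$ with $r_\al$. Define
\begin{equation}\label{dM}
 d_\xi=\sum_{\al>0}k_\al(\al\cdot\xi)\,g_\al(1-r_\al)-\rho\cdot\xi,\qquad
 M=\sum_{\al>0}k_\al\big(g_\al-\tfrac12\big)\partial_\al+\sH .
\end{equation}
The operators $D_\xi=\hbar\partial_\xi+d_\xi$ are $\hbar$ times the Cherednik operators with multiplicities $k/\hbar$. We use the following known facts, which are polynomial identities in $k$ and $\hbar$. The $D_\xi$ preserve $\cP$, commute with each other, and satisfy
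\begin{equation}\label{hecke}
 r_jD_\xi-D_{r_j\xi}\,r_j=-\kappa_j\,\al_j\cdot\xi ,
\end{equation}
so that $Q(D)$ commutes with $W$ for every $W$-invariant polynomial $Q$ \cite{Ch91,Op95}. In an orthonormal basis of $\fa$, with $\Delta=\sum_a\partial_a^2$, one has \cite{Sc08}
\begin{equation}\label{lap}
 \sum_aD_a^2=\hbar^2\Delta+2\hbar M+|\rho|^2 .
\end{equation}
Expanding in $\hbar$, we see that $M=\frac12\sum_a(\partial_ad_a+d_a\partial_a)$, and that $M$ commutes with $W$ and with every $d_\xi$.

The orbit $\Omega=Wt^*$ consists of $|W|$ distinct points of the torus. Let $\cF$ be the space of functions on $\Omega$, with the scalar product of the uniform probability measure. Restriction maps $\cP$ onto $\cF$. By Eq.~\eqref{eq} and $W$-invariance, the vector field in $M$ vanishes on $\Omega$. Hence $M$ descends to the operator $\sH$ on $\cF$, while $d_\xi$ descends to
\begin{equation}\label{dF}
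 d_\xi=-\sum_{\al>0}k_\al(\al\cdot\xi)\,g_\al r_\al .
\end{equation}
Each $g_\al r_\al$ is Hermitian, because $\bar g_\al=g_{-\al}$. Thus $\sH$ and the $d_\xi$ are commuting Hermitian operators on $\cF$. A vector $f$ has \emph{weight} $\mu$ if $d_\xi f=(\mu\cdot\xi)f$ for all $\xi$.

Let $\Lambda=|W|^{-1}\sum_ww\otimes S_w$. Its image $\cI\subset\cF\otimes\cS$ consists of the maps $\psi:\Omega\to\cS$ with $\psi(wt)=S_w\psi(t)$. We identify $\cI$ with $\cS$ through the unitary map $\psi\mapsto\psi(t^*)$. An operator on $\cF$ that commutes with $W$, with matrix $A(t,t')$, then acts on $\cS$ as the group algebra element $\sum_wA(t^*,wt^*)S_w$. In particular, $\sH$ acts as $H$. The vector $\Lambda(f\otimes v)$ corresponds to $\Phi(f)v$, where
\begin{equation}\label{Phi}
 \Phi(f)=\frac1{|W|}\sum_{w\in W}f(w^{-1}t^*)\,S_w,\qquad \Phi(wf)=\Phi(f)S_w^{-1}.
\end{equation}

Finally, for an invariant polynomial $Q$ let $I_Q$ be the coefficient of $\hbar$ in $Q(D)$. Freezing these operators is the standard way of producing higher Hamiltonians \cite{TH95,Ch24}. For $Q(\xi)=|\xi|^2/2$ we get $I_Q=M$.

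\subsection{The spectrum for an arbitrary root system}

For a motif $\de$ let $\om_\de=\sum_j\de_j\om_j$. Its stabilizer $W_\de$ is generated by the $r_j$ with $\de_j=0$. If $\de_j=1$, we write $\de\setminus j$ for the motif obtained by changing this entry to $0$. Motifs are ordered componentwise, and $|\de|=\sum_j\de_j$.

\begin{thm}\label{thm.M}
There are commuting self-adjoint idempotents $\hat\de_1,\dots,\hat\de_N\in\CC[W]$ and functions $f_\de\in\cF$ such that the following hold in every unitary representation $\cS$.
\begin{enumerate}[\rm(M1)]
\item $H=\sum_{j=1}^N\cE(j)\,\hat\de_j$.
\item The joint eigenspace $\cS_\de=\{v:\hat\de_jv=\de_jv\text{ for all }j\}$ is the image of $\Phi_\de:=\Phi(f_\de)$, and $\Phi_\de$ induces an isomorphism
\[
 \cS^{W_\de}\Big/\sum_{j:\,\de_j=1}\cS^{W_{\de\setminus j}}\ \longrightarrow\ \cS_\de .
\]
Moreover, $\dim\cS_\de=\sum_{\eta\le\de}(-1)^{|\de|-|\eta|}\dim\cS^{W_\eta}$.
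\item Every $I_Q$ descends to $\cF$, and acts on $\cS$ as $\sum_j\big(\om_j\cdot\nabla Q(\rho)\big)\hat\de_j$.
\end{enumerate}
\end{thm}

Since $\rho$ is regular, the gradients $\nabla Q(\rho)$ span $\fa$. By (M3), the higher Hamiltonians therefore span the same space as the $\hat\de_j$, and their joint eigenspaces are the $\cS_\de$. In other words, each digit of the motif is a conserved observable. We prove the theorem in the next three subsections.

\subsection{Polynomial eigenfunctions}

Write $\nu_+$ for the dominant weight in $W\nu$, and $\nu<\nu'$ if $\nu'-\nu$ is a nonzero sum of positive roots. For dominant $\la$, with stabilizer $W_\la$, let $\cP_{\le\la}$ and $\cP_{<\la}$ be spanned by the $e^\nu$ with $\nu_+\le\la$ and $\nu_+<\la$, respectively. The exponents in $g_\al(1-r_\al)e^\nu$ lie on the $\al$-string from $\nu$ to $r_\al\nu$, whose interior points belong to lower orbits. Hence, modulo $\cP_{<\nu_+}$,
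\begin{equation}\label{tri}
 d_\xi e^\nu\equiv(\bar\nu\cdot\xi)\,e^\nu-\sum_{\al>0,\ \nu\cdot\al<0}k_\al(\al\cdot\xi)\,e^{r_\al\nu},\qquad
 \bar\nu=\sum_{\al>0,\ \nu\cdot\al>0}k_\al\al-\rho .
\end{equation}
The first sum only involves exponents $r_\al\nu>\nu$, so $d_\xi$ is triangular. Write $\nu=w\la$, with $w$ the longest element of its coset $wW_\la$. For $\al>0$ we then have $\nu\cdot\al>0$ if and only if $w^{-1}\al>0$, so that $\bar\nu=w\rho$.

In $M=\frac12\sum_a(\partial_ad_a+d_a\partial_a)$ the off-diagonal terms of Eq.~\eqref{tri} cancel, because $\al\cdot(\nu+r_\al\nu)=0$. Thus $M$ acts on $\cP_{\le\la}/\cP_{<\la}$ as the scalar $\nu\cdot\bar\nu=\la\cdot\rho$. Its eigenvalues on $\cP_{<\la}$ are strictly smaller. Consequently
\[
 U_\la:=\cP_{\le\la}\cap\ker(M-\la\cdot\rho)
\]
is a complement of $\cP_{<\la}$ in $\cP_{\le\la}$, stable under $W$ and the $d_\xi$, and $\cP=\bigoplus_\la U_\la$. The space $U_\la$ has a basis $\varphi_\nu\in e^\nu+\cP_{<\la}$, $\nu\in W\la$, with $w\varphi_\nu=\varphi_{w\nu}$.

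Consider the invariant polynomials $y_j=\sum_{\nu\in W\om_j}\varphi_\nu$; these are the elementary eigenfunctions of Ref.~\cite{LS04}. On invariants $M$ reduces to its vector field, which vanishes on $\Omega$. Since $My_j=\cE(j)y_j$ and $\cE(j)>0$, it follows that
\begin{equation}\label{yzero}
 y_j=0\quad\text{on }\Omega .
\end{equation}
Multiplication by $y_j$ commutes with $W$ and the $d_\xi$. The Leibniz rule $M(y_jf)=(My_j)f+y_jMf$ shows that it maps $U_\la$ injectively into $U_{\la+\om_j}$. More precisely,
\begin{equation}\label{prod}
 y_j\varphi_\la=\sum_{\nu\in W_\la(\la+\om_j)}\varphi_\nu .
\end{equation}
To see this, it is enough to compare the terms in the top orbit. Suppose that $\nu\in W\om_j$ and $\la+\nu\in W(\la+\om_j)$. Comparing norms gives $\la\cdot(\om_j-\nu)=0$, so $\om_j-\nu$ is a nonnegative combination of the simple roots of $W_\la$. After acting with $W_\la$ we may assume that $\nu$ is dominant for $W_\la$. It is then dominant for $W$, and hence equal to $\om_j$. This proves Eq.~\eqref{prod}.

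If some coefficient of $\la=\sum_jl_j\om_j$ satisfies $l_j\ge2$, then $W_{\la-\om_j}=W_\la$, and Eq.~\eqref{prod} gives $\varphi_\la=y_j\varphi_{\la-\om_j}$. The whole of $U_\la$ then vanishes on $\Omega$. Therefore $\cF$ is the sum of the restrictions $\cF_\de$ of the $2^N$ spaces $U_{\om_\de}$. We define $f_\de$ as the restriction of $\varphi_{\om_\de}$. Equations~\eqref{Phi}, \eqref{yzero} and~\eqref{prod} yield
\begin{equation}\label{garnir}
 \Phi_\de S_w=\Phi_\de\quad(w\in W_\de),\qquad \Phi_\de\sum_{w\in W_{\de\setminus j}}S_w=0\quad(\de_j=1).
\end{equation}

\subsection{Weights and irreducibility}\label{sec.irr}

Define the motif of $w\in W$ by setting $\de_j(w)=1$ if $w\al_j>0$, and $\de_j(w)=0$ otherwise. By Eq.~\eqref{tri}, the weights of $U_{\om_\de}$ are the vectors $w\rho$ with $\de(w)\le\de$. They are distinct, so each weight space is a line. If $\de(w)\ne\de$, then $\de(w)\le\de\setminus j$ for some $j$. The corresponding line lies in $y_jU_{\om_{\de\setminus j}}$, and so vanishes on $\Omega$. Thus $\cF_\de$ can only contain the weights $w\rho$ with $\de(w)=\de$, each at most once.

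Since $\dim\cF=|W|$, all of these weights occur. We conclude that $\cF=\bigoplus_\de\cF_\de$ is an orthogonal sum, that every weight $w\rho$ occurs in $\cF$ exactly once, and that
\begin{equation}\label{ker}
 \ker\big(U_{\om_\de}\to\cF_\de\big)=\sum_{j:\,\de_j=1}y_jU_{\om_{\de\setminus j}} .
\end{equation}

We next use the usual intertwiners. Let $r$ be a unitary involution of $\cF$ such that $rd_\xi-d_{r_\al\xi}\,r=-\kappa\,\al\cdot\xi$, for some root $\al$ and real $\kappa$. Let $f$ have weight $\mu$, and put $c=\kappa/(\mu\cdot\al^\vee)$. A direct substitution shows that $(r+c)f$ has weight $r_\al\mu\ne\mu$. It is therefore orthogonal to $f$, and
\begin{equation}\label{int}
 \|(r+c)f\|^2=(1-c^2)\|f\|^2 .
\end{equation}

Take $r=r_j$ and $\mu=w\rho$, so that $|c|=\kappa_j/|\rho\cdot w^{-1}\al_j^\vee|$. Every indivisible root is conjugate to a simple root in its support, and all the $\kappa_l$ are positive. Hence $|c|=1$ if $\pm w^{-1}\al_j$ is simple, and $|c|<1$ otherwise. The second case is exactly the one in which $\de(r_jw)=\de(w)$.

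The Weyl chambers containing the points $w^{-1}\rho$ with $\de(w)=\de$ fill a convex cone, cut out by the walls of the simple roots. Any two of them are thus joined by a gallery that crosses none of these walls. It follows that any two weight lines of $\cF_\de$ are joined by nonvanishing intertwiners. The projectors onto the weight lines are polynomials in the $d_\xi$, and so
\begin{equation}\label{full}
 W\text{ and the }d_\xi\text{ generate the algebra }\bigoplus_\de\End\cF_\de .
\end{equation}

\subsection{End of the proof of Theorem~\ref{thm.M}}

Let $\hat\de_j$ be the orthogonal projector onto $\bigoplus_{\de_j=1}\cF_\de$. It commutes with $W$, and so defines an element of $\CC[W]$. On $\cF_\de$ we have $\sH=\om_\de\cdot\rho$, which proves (M1).

Clearly $\cS_\de=(\cF_\de\otimes\cS)^W$. The map $v\mapsto\Lambda(\varphi_{\om_\de}\otimes v)$ is an isomorphism from $\cS^{W_\de}$ onto $(U_{\om_\de}\otimes\cS)^W$. By Eq.~\eqref{prod}, multiplication by $y_j$ corresponds to a positive multiple of the inclusion $\cS^{W_{\de\setminus j}}\subset\cS^{W_\de}$. Taking invariants is exact, so Eq.~\eqref{ker} gives the isomorphism in (M2). For each $\eta\le\de$, the space $U_{\om_\de}$ contains a copy of $U_{\om_\eta}$ and thus has $\cF_\eta$ as a composition factor. These factors account for all of its weights. Hence $\dim\cS^{W_\de}=\sum_{\eta\le\de}\dim\cS_\eta$, and M\"obius inversion completes (M2).

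Let $w_\la$ be the longest element of $W_\la$. Modulo $\cP_{<\la}$, the function $e^\la$ is a joint eigenvector of the $D_\xi$, with eigenvalue $w_\la(\rho+\hbar\la)$. As $Q(D)$ commutes with $W$, it acts on $\cP_{\le\la}/\cP_{<\la}$ as the scalar $Q(\rho+\hbar\la)$. By Eq.~\eqref{lap} it also commutes with $M+\hbar\Delta/2$. At order zero in $\hbar$, this shows that $Q(d)$ preserves each $U_\la$, so that $Q(d)=Q(\rho)$. At order one it then gives $[I_Q,M]=0$. Thus $I_Q$ preserves $U_\la$ and acts on it as $\la\cdot\nabla Q(\rho)$. This proves (M3).\qed

\section{Eigenvectors}\label{sec.vec}

From now on $R=BC_N$ and $\cS=V^{\otimes N}$. We write $d_j=d_{e_j}$ and $z_j=e^{e_j}$, and denote by $K_{ij}$ and $K_j$ the transpositions and sign changes acting on $\cF$. The operators $d_j$ and $d_i-d_j$ ($i\neq j$) are invertible on $\cF$. Define
\[
 A_0=z_1K_1-\frac{\be-\be'}2\,d_1^{-1},\qquad A_j=K_{j,j+1}+(d_j-d_{j+1})^{-1},\qquad A_N=K_N+\bbe\,d_N^{-1},
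\]
where $0<j<N$. These are frozen versions of the intertwiners that generate the nonsymmetric Koornwinder polynomials \cite{Sa99}. For $0\le i<j\le N$ put
\[
 G_j=A_0A_1\cdots A_{j-1},\qquad C_j=G_NA_NA_{N-1}\cdots A_j,\qquad \Gamma_{ij}=(C_j)^{i}\,G_jG_{j-1}\cdots G_{i+1}.
\]

\begin{thm}\label{thm.E}
\leavevmode
\begin{enumerate}[\rm(E1)]
\item If the ones of $\de$ are at $j_1<\dots<j_l$, then $f_\de$ is a nonzero multiple of $\Gamma_{j_{l-1}j_l}\cdots\Gamma_{j_1j_2}\Gamma_{0j_1}1$.
\item The vectors $\Psi_\bs=\Phi_{\de(\bs)}\ket{s_1\cdots s_N}$ form a basis of $\cS$, and those with $\de(\bs)=\de$ form a basis of $\cS_\de$. In particular,
\[
 H\Psi_\bs=\sum_{j=1}^N\cE(j)\,\de_j(\bs)\,\Psi_\bs .
\]
\end{enumerate}
\end{thm}

Statement (E2) contains the motif rule of Ref.~\cite{CFGR20}, now for every involution $S$. Since $\Phi_\de$ commutes with the $\cN_a$, it also gives the character of $\cS_\de$:
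\begin{equation}\label{char}
 \chi_\de(x):=\tr_{\cS_\de}\prod_ax_a^{\cN_a}=\sum_{\de(\bs)=\de}x_{s_1}\cdots x_{s_N}.
\end{equation}
The right-hand side is the $BC_N$-type super Schur polynomial of Ref.~\cite{CFGR20}. Thus the generalized partition function, introduced there as an ansatz, equals $\tr(q^H\prod_ax_a^{\cN_a})$ for all values of its variables.

\subsection{Creation operators}

We first show that the unitary involution $r_0=z_1K_1$ satisfies
\begin{equation}\label{r0}
 r_0d_\xi-d_{K_1\xi}\,r_0=(\be-\be')\,\xi_1 .
\end{equation}
The terms of $d_\xi$ in Eq.~\eqref{dM} with $\al\cdot e_1=0$ commute with $r_0$. The remaining positive roots are permuted by $\al\mapsto\al'=-K_1\al$, and for them $\sum k_\al\al=2\rho_1e_1$. Conjugation by $r_0$ sends $g_\al$ to $1-g_{\al'}$. It sends $r_\al$ to $e^{\al'}r_{\al'}$, except for $\al=e_1$, where the result is $z_1^2K_1$. Hence
\[
 r_0\,g_\al(1-r_\al)\,r_0=1-g_{\al'}(1-r_{\al'})+\begin{cases}r_0,&\al=e_1,\\0,&\text{otherwise.}\end{cases}
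\]
Summing over $\al$ gives Eq.~\eqref{r0}.

By Eq.~\eqref{int}, the operators $A_j$ act on weight vectors as follows. For $0<j<N$, $A_j$ exchanges $\mu_j$ and $\mu_{j+1}$, and vanishes only if they differ by $1$. The operator $A_N$ changes the sign of $\mu_N$, and vanishes only if $|\mu_N|=\bbe$. The operator $A_0$ changes the sign of $\mu_1$. It never vanishes, because $|\be-\be'|<2\bbe\le2|\mu_1|$.

By Eq.~\eqref{tri}, the weight of $f_\de$ is
\begin{equation}\label{mu}
 \mu(\de)=(\rho_{j_1},\dots,\rho_1;\ \rho_{j_2},\dots,\rho_{j_1+1};\ \dots;\ \rho_{j_l},\dots,\rho_{j_{l-1}+1};\ -\rho_{j_l+1},\dots,-\rho_N).
\end{equation}
For $\de=0$ we have $f_\de=1$. Suppose that the last one of $\de$ is at $i$ (with $i=0$ if $\de=0$), and apply $\Gamma_{ij}$ to $f_\de$. The operators $G_{i+1},\dots,G_j$ move $-\rho_{i+1},\dots,-\rho_j$ in turn to the front and change their signs. Only entries of opposite signs are exchanged, and these differ by more than $1$.

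Each of the $i$ factors $C_j$ then takes the entry in position $j$, which is some $\rho_a$ with $a\le i$. It carries this entry to the end, changes its sign, carries it to the front and changes its sign again. The first sign change is allowed because $a<N$. The only exchanges of entries with equal signs involve $-\rho_a$ and $-\rho_b$ with $b>j$, and these differ by $b-a\ge2$.

The result is therefore a nonzero vector, whose weight is that of $\de$ with an additional one at $j$. Since the weight spaces are lines, (E1) follows by induction.

\subsection{Completeness}

A motif $\de$ divides the sites into blocks, by cutting after each $j$ with $\de_j=1$. If $\de_N=0$ we call the last block \emph{open}. The group $W_\de$ permutes the sites of each block and reverses the spins of the open block. The condition $\de(\bs)\le\de$ means that $\bs$ is weakly increasing in each block, repeats no fermionic label within a block, and has only labels $\le p$ in the open block. By the first identity in Eq.~\eqref{garnir}, every $\Phi_\de\ket{\bs}$ is either zero or equal to $\pm\Phi_\de\ket{\bs'}$, where $\bs'$ is obtained by sorting the blocks and satisfies $\de(\bs')\le\de$.

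Suppose that $\de(\bs)\le\de$ but $\de(\bs)\ne\de$. Then $\de(\bs)\le\de\setminus j$ for some $j$. Apply the second identity in Eq.~\eqref{garnir} to $\ket\bs$. The elements of $W_{\de\setminus j}$ that fix the word $\bs$ act trivially on $\ket\bs$, since they only exchange equal bosonic labels and reverse spins with $\sigma_a=1$. Hence all the terms whose word sorts back to $\bs$ are equal to $\Phi_\de\ket\bs$. Every other term is zero or $\pm\Phi_\de\ket{\bs'}$, with $\de(\bs')\le\de$ and $\bs'\ne\bs$ a rearrangement of $\bs$ inside the blocks of $\de\setminus j$. Since $\bs$ is increasing in those blocks, $\bs'$ is lexicographically larger than $\bs$.

By descending induction in the lexicographic order, the vectors $\Phi_\de\ket\bs$ with $\de(\bs)=\de$ span $\Phi_\de\cS=\cS_\de$. Altogether we have $(m+n)^N=\dim\cS$ vectors spanning $\cS$, so they form a basis. This proves (E2).\qed

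\section{Twisted Yangian symmetry}\label{sec.Y}

Introduce auxiliary copies of $V$, labeled $0$ and $0'$, and let $\sR(u)=1-S_{00'}/u$. The twisted super Yangian of type AIII \cite{MR02,Lu23} is generated by the matrix elements of a series $B(u)=S+O(u^{-1})$, subject to
\begin{equation}\label{RE}
 \sR(u-v)B_0(u)\sR(u+v)B_{0'}(v)=B_{0'}(v)\sR(u+v)B_0(u)\sR(u-v),\qquad B(u)B(-u)=1 .
\end{equation}
On $V\otimes\cF\otimes\cS$ we put $L_j(u)=u-d_j-S_{0j}$ and $\bar L_j(u)=u+d_j-S_{0j}$, and define
\begin{equation}\label{B}
 B(u)=\frac{L_1(u)\cdots L_N(u)\,(uS_0-\gamma)\,\bar L_N(u)\cdots\bar L_1(u)}{(u-\gamma)\prod_j\big((u-1)^2-\rho_j^2\big)},\qquad \gamma=\tfrac12\kappa_N=\bbe .
\end{equation}

We shall also give generators written only in terms of spin operators. For $a,b\in\{\pm1,\dots,\pm N\}$ let $\theta_{-a}=-\theta_a$. Let $S_{ab}$ stand for $S_{|a||b|}$ if $ab>0$, and for $\widetilde S_{|a||b|}$ if $ab<0$. Define the Lax matrix
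\[
 \sL_{aa}=0,\qquad \sL_{a,-a}=(\be\cot\theta_a-\be'\tan\theta_a)S_{|a|},\qquad \sL_{ab}=\cot(\theta_a-\theta_b)S_{ab}\quad(b\ne\pm a),
\]
and the operators
\begin{equation}\label{J}
 J_l(X)=\sum_{j=1}^NX_j\sum_b(\sL^l)_{jb},\qquad l\ge0,\quad SXS=(-1)^lX .
\end{equation}

\begin{thm}\label{thm.Y}
Let $\be,\be'>0$, and let $m$, $n$ and $S$ be arbitrary.
\begin{enumerate}[\rm(Y1)]
\item $B(u)$ preserves $V\otimes\cI$, and defines a representation of the twisted super Yangian on $\cS$.
\item The image of this representation is $\bigoplus_\de\End\cS_\de$, the full commutant of $\hat\de_1,\dots,\hat\de_N$. The operators $J_l(X)$ generate the same algebra.
\item Let $B^{\mu}(u)$ be the monodromy matrix of the open inhomogeneous Heisenberg chain, obtained by replacing each $d_j$ in Eq.~\eqref{B} with the number $\mu_j$. Then $\Phi_\de^\dagger$ maps $\cS_\de$ isomorphically onto the submodule of $B^{\mu(\de)}(u)$ formed by the vectors in $\cS^{W_\de}$ orthogonal to all the $\cS^{W_{\de\setminus j}}$.
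\end{enumerate}
\end{thm}

By (Y2), the twisted Yangian commutes with $H$ and with all the higher Hamiltonians. The nonzero $\cS_\de$ are irreducible and pairwise inequivalent modules, with characters~\eqref{char}. The algebra generated by the Hamiltonians and the image of the twisted Yangian are each other's commutants, so neither of them can be enlarged. Statement (Y3) identifies each multiplet with an explicit module, which depends on $\be$ and $\be'$ only through $\bbe$.

\subsection{The monodromy matrix}\label{sec.mono}

Let $Y$ be a polynomial in the $d_j$ whose coefficients act on the spins. Equation~\eqref{hecke} gives
\begin{equation}\label{dd}
 r_jY=Y^{r_j}r_j-\kappa_j\,\frac{Y-Y^{r_j}}{d_{\al_j^\vee}},
\end{equation}
where $Y^{r_j}$ is obtained by reflecting the arguments, and the quotient is taken as a polynomial. We check that $B(u)$ preserves each of the conditions $r_j\psi=S_{r_j}\psi$ that define $\cI$.

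Let $j<N$. To simplify the notation take $j=1$, and let $Y=L_1L_2$. Then
\[
 \frac{Y-Y^{r_1}}{d_1-d_2}=S_{02}-S_{01}=[S_{01},S_{02}]\,S_{12},\qquad Y^{r_1}=S_{12}YS_{12}+[S_{01},S_{02}] .
\]
By Eq.~\eqref{dd}, $r_1\psi=S_{12}\psi$ implies $r_1Y\psi=S_{12}Y\psi$. Moreover,
\begin{equation}\label{unit}
 L_j(-u)\bar L_j(u)=1-(u+d_j)^2 .
\end{equation}
Thus, for generic $u$, the product $\bar L_2(u)\bar L_1(u)$ is the inverse of $L_1(-u)L_2(-u)$ times a symmetric polynomial in $d_1,d_2$. It therefore preserves the same condition. All the other factors of $B(u)$ commute with $r_1\otimes S_{12}$.

For $j=N$, let $\Theta=[S_0,S_{0N}]$ and
\[
 Y=L_N(uS_0-\gamma)\bar L_N=Y_0-d_N^2(uS_0-\gamma)+u\,d_N\Theta,\qquad Y_0=(u-S_{0N})(uS_0-\gamma)(u-S_{0N}).
\]
From $S_0S_{0N}=S_{0N}S_N$ we obtain $\Theta S_N=-S_N\Theta$ and $[Y_0,S_N]=2\gamma u\Theta$. Hence $Y^{r_N}S_N=S_NY+2\gamma u\Theta$, while Eq.~\eqref{dd} reads $r_NY=Y^{r_N}r_N-\kappa_Nu\Theta$. Since $\kappa_N=2\gamma$, the condition $r_N\psi=S_N\psi$ implies $r_NY\psi=S_NY\psi$. The other factors commute with $r_N\otimes S_N$.

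On each weight line of $\cF$ the $d_j$ are numbers, and $B(u)$ is the usual double-row monodromy matrix built from $\sR$ and the solution $uS-\gamma$ of the reflection equation. It therefore satisfies the first relation in Eq.~\eqref{RE} \cite{Sk88,Lu23}. The second one follows from Eq.~\eqref{unit}, because on every weight line the $d_j$ are a signed permutation of the $\rho_j$. This proves (Y1).

Under the identification $\cI\cong\cS$, the operator $\Phi_\de^\dagger$ is the partial scalar product $\psi\mapsto\langle f_\de|\psi\rangle$. The $d_j$ are Hermitian and $f_\de$ has weight $\mu(\de)$, so $\Phi_\de^\dagger B(u)=B^{\mu(\de)}(u)\Phi_\de^\dagger$. Now $\Phi_\de^\dagger$ maps the image of $\Phi_\de$ bijectively onto $(\ker\Phi_\de)^\perp$. Together with (M2) and Eq.~\eqref{garnir}, this gives (Y3).

\subsection{Irreducibility}\label{sec.gen}

Let $\cA_l$ be the span of the operators $Y(d)\,w\otimes A$ on $\cF\otimes\cS$, where $Y$ is a scalar polynomial of degree at most $l$, $w\in W$ and $A\in\End\cS$. We set $\cA_{-1}=0$. Equation~\eqref{dd} shows that $\cA_l\cA_{l'}\subset\cA_{l+l'}$, and Eq.~\eqref{full} shows that
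\[
 \bigcup_l\Lambda\cA_l\Lambda=\bigoplus_\de\End\cS_\de .
\]
We claim the following.
\begin{itemize}
\item[$(*)$] For every $l\ge0$ and every $X$ with $SXS=(-1)^lX$, choose an operator that preserves $\cI$ and is congruent to $\sum_jd_j^lX_j$ modulo $\cA_{l-1}$. Then the restrictions of these operators to $\cI$ generate $\bigoplus_\de\End\cS_\de$.
\end{itemize}

Indeed, $(w\otimes1)\Lambda=(1\otimes S_w^{-1})\Lambda$. Hence $\Lambda\cA_l\Lambda$ is spanned, modulo $\Lambda\cA_{l-1}\Lambda$, by the operators $\Lambda Y(d)\Lambda$ with $Y\in\CC[\xi_1,\dots,\xi_N]\otimes\End\cS$ homogeneous of degree $l$. By Eq.~\eqref{dd}, we may replace $Y$ with its average under the simultaneous action of $W$ on the variables and the spins, at the cost of terms of lower degree. The invariant $Y$ are the graded symmetric tensors of order $N$ over the algebra
\[
 \mathfrak A=\bigoplus_{l\ge0}\xi^l\,\{X\in\End V:SXS=(-1)^lX\}.
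\]
They are spanned by the sums $[a^1,\dots,a^k]=\sum a^1_{j_1}\cdots a^k_{j_k}$ over distinct sites, with $a^i\in\mathfrak A$ homogeneous. Since
\[
 [a]\,[a^1,\dots,a^k]=[a,a^1,\dots,a^k]+\sum_i\pm[a^1,\dots,aa^i,\dots,a^k],
\]
each of them is a polynomial of the same degree in the one-body sums $[\xi^lX]=\sum_j\xi_j^lX_j$. Substitute the chosen operators in this polynomial. As they preserve $\cI$, we obtain $\Lambda Y(d)\Lambda$ modulo $\Lambda\cA_{l-1}\Lambda$. The claim follows by induction on the degree.

Up to an invertible scalar series, $B(u)$ is equal to
\[
 \prod_{j=1}^N\Big(1-\frac{S_{0j}}{u-d_j}\Big)\cdot\Big(S_0-\frac\gamma u\Big)\cdot\prod_{j=N}^1\Big(1-\frac{S_{0j}}{u+d_j}\Big).
\]
The coefficient of $u^{-l-1}$ in this product is $-\sum_jd_j^l\big(S_{0j}S_0+(-1)^lS_0S_{0j}\big)$, up to terms of lower degree in $d$ and, for $l=0$, a constant. Its matrix elements in the auxiliary space are
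\[
 \pm\big(\sigma_b+(-1)^l\sigma_a\big)\sum_jd_j^l\,(\ket b\langle a|)_j .
\]
The prefactor is nonzero precisely when $X=\ket b\langle a|$ satisfies $SXS=(-1)^lX$. Thus $(*)$ applies and proves the first part of (Y2).

For the second part, consider the operators
\[
 h_\xi=d_\xi+\frac12\sum_{\al>0}k_\al(\al\cdot\xi)\,r_\al=\frac\iu2\sum_{\al>0}k_\al(\al\cdot\xi)\cot(\al\cdot t/2)\,r_\al
\]
on $\cF$, where we have used Eq.~\eqref{dF}. They satisfy $wh_\xi w^{-1}=h_{w\xi}$. Write $h_a=h_{e_a}$, with $e_{-a}=-e_a$. If $SXS=(-1)^lX$, the operator $\sum_jh_j^lX_j$ commutes with every $w\otimes S_w$, so $(*)$ applies to these operators as well. For $\psi\in\cI$, the vectors $\psi_a=h_a^l\psi$ obey $r_\al\psi_a=S_{r_\al}\psi_b$, where $e_b=r_\al e_a$. Therefore
\[
 (h_a\psi_a)(t^*)=\frac\iu2\sum_b\sL_{ab}\,\psi_b(t^*).
\]
By induction on $l$, the operator $\sum_jh_j^lX_j$ acts on $\cS$ as $(\iu/2)^lJ_l(X)$. This completes the proof of Theorem~\ref{thm.Y}.\qed

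\section{Opposite boundary couplings}\label{sec.opp}

We now turn to the chain $H_-$ in Eq.~\eqref{H}. It cannot be solved by continuing $\be'$ to negative values in the previous results, since that would move the sites.

\begin{thm}\label{thm.O}
Let $\be,\be'>0$, and let $m$, $n$ and $S$ be arbitrary.
\begin{enumerate}[\rm(O1)]
\item There are commuting self-adjoint idempotents $\hat\de'_1,\dots,\hat\de'_{N-1}\in\CC[W]$ such that
\[
 H_-=\sum_{j=1}^{N-1}\cE(j)\,\hat\de'_j .
\]
Their commutant in $\End\cS$ is the image of the twisted super Yangian, acting through Eq.~\eqref{B} with $(d_j,S_{0j})$ replaced by $(-d_{N+1-j},S_{0,N+1-j})$ and $\gamma=\frac12(\be-\be')$.
\item The joint eigenspace $\hat\de'_j=\de_j$ has character $\sum x_{s_1}\cdots x_{s_N}$, summed over the bond vectors with $\de_j(\bs)=\de_j$ for $j<N$. The chain $H_-$ is unitarily equivalent to the chain $H$ with $S=1$.
\item $H_-$ commutes with an action of the Yangian $Y(\gl(m|n))$ on $\cS$. Under the subalgebra $\gl(m|n)$, this module is isomorphic to $V^{\otimes N}$.
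\end{enumerate}
\end{thm}

Thus the multiplets of $H_-$ have the same dimensions as those of the \emph{closed} chain, although $S$ breaks the manifest $\gl(m|n)$ invariance.

\begin{rem}
The Hamiltonian of Ref.~\cite{BPS95} with $L=2N+1$, $b_1=-2$, $b_2=1$ and $P_i=\sigma^3_i$ is, up to an additive constant, $-2H_-$ with $(\be,\be')=(3/2,1/2)$, $(m|n)=(2|0)$ and $S=-\sigma^3$. This is the case for which the authors report numerical evidence of an $\su(2)$ symmetry and of the degeneracies of the periodic chain. Theorem~\ref{thm.O} proves both observations. The missing generators are given in Eq.~\eqref{hidden} below.
\end{rem}

\subsection{A second action of the Weyl group}

The operators $K_{ij}$ and $K'_j=z_jK_j$ generate a second unitary action of $W$ on $\cF$, which we denote by $W'$. Let $\Lambda'$ be the corresponding symmetrizer on $\cF\otimes\cS$, and $\cI'$ its image. Evaluation at $t^*$ again identifies $\cI'$ with $\cS$. In the expression for $H_-$, replace $\theta_j$ by $t_j/2$, $S_{ij}$ by $K_{ij}$ and $S_j$ by $K'_j$. The resulting operator $\sH_-$ commutes with $W'$ and acts on $\cI'$ as $H_-$. The key identity is
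\begin{equation}\label{key}
 \sH_-=\sH-\tfrac12(d_1+\dots+d_N)-\tfrac12\cE(N)\qquad\text{on }\cF .
\end{equation}

To check it, use Eq.~\eqref{dF} and the relation $\frac14\sin^{-2}(\al\cdot t/2)-g_\al=\frac14e^\al\sin^{-2}(\al\cdot t/2)$. On the right-hand side, the coefficient of $K_{ij}$ is the same as in $\sH$. The coefficient of $K_iK_jK_{ij}$ is that in $\sH$ multiplied by $z_iz_j$. The coefficient of $-K_j$ is
\[
 \frac{(\be-\be')z_j}{8\sin^2(t_j/2)}+\frac{\be'(1+z_j^2)}{4\sin^2t_j}=\frac{z_j}8\bigg(\frac\be{\sin^2(t_j/2)}-\frac{\be'}{\cos^2(t_j/2)}\bigg).
\]
These agree with $\sH_-$. The scalar terms agree if $\be'\sum_j\cos^{-2}\theta_j=2\cE(N)$. This holds because the Jacobi differential equation at the point $-1$ gives $\sum_j(1+\cos2\theta_j)^{-1}=N(N+2\bbe-1)/(2\be')$. Equation~\eqref{key} is proved, and it shows that $\sH_-$ commutes with the $d_j$.

Now set $d'_j=-d_{N+1-j}$, $r'_j=K_{N-j,N-j+1}$ for $j<N$, and $r'_N=K'_1$. By Eqs.~\eqref{hecke} and~\eqref{r0}, these operators satisfy the relations~\eqref{hecke} with $\kappa'_j=1$ for $j<N$ and $\kappa'_N=\be-\be'$. The weights of the $d'_j$ are again the vectors $w'\rho$, each occurring once.

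We can therefore repeat the argument of Section~\ref{sec.irr}. The only change is that the intertwiner of $r'_N$ never vanishes, so the wall of $\al_N$ may be crossed. Hence $\cF=\bigoplus\cF'_\de$, with $\de\in\{0,1\}^{N-1}$, where $\cF'_\de$ contains the weights with $\de_j(w')=\de_j$ for $j<N$. Moreover, $W'$ and the $d_j$ generate $\bigoplus\End\cF'_\de$. In particular, $\sH_-$ is a scalar on each $\cF'_\de$.

Let $\cF^-\subset\cF$ be the subspace, of dimension $N!$, on which all the $d_j$ are negative. It is stable under the symmetric group $\fS_N$. It corresponds to the elements $w'$ that are permutations, and so it meets every $\cF'_\de$. For a weight line of $\cF^-$, write $w\rho$ for its $d$-weight. Then $w'$ is obtained from $w$ by applying the map $e_j\mapsto-e_{N+1-j}$, which preserves the positivity of the roots $e_i-e_j$. Hence
\[
 \cF^-\cap\cF'_\de=\cF^-\cap\cF_{(\de,0)} .
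\]
On $\cF^-$ we have $\sum_jd_j=-\cE(N)$, so $\sH_-=\sH$ there by Eq.~\eqref{key}. It follows that $\sH_-=\sum_{j<N}\cE(j)\de_j$ on $\cF'_\de$.

Let $\hat\de'_j$ be the orthogonal projector onto $\bigoplus_{\de_j=1}\cF'_\de$. The proofs in Sections~\ref{sec.mono} and~\ref{sec.gen} of the statements about $B(u)$ use only the relations~\eqref{hecke}, the list of weights and Eq.~\eqref{full}. They therefore apply to the primed operators, with $\gamma=\kappa'_N/2$. This proves (O1).

\subsection{The hidden Yangian}

Every weight line of $\cF$ is reached from $\cF^-$ by primed intertwiners, so $\cF$ is spanned by the $W'$-translates of $\cF^-$. Since $\dim\cF=2^N\dim\cF^-$, the $W'$-module $\cF$ is induced from the $\fS_N$-module $\cF^-$. By Frobenius reciprocity, $\Lambda'$ restricts to a bijection
\[
 \iota:\ \cK:=(\cF^-\otimes\cS)^{\fS_N}\longrightarrow\cI'\cong\cS .
\]
This map commutes with the $\hat\de'_j$ and the $\cN_a$. The space $\cK$, and the action of these operators on it, do not depend on $S$.

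Take now $S=1$. By (E2), only motifs with $\de_N=0$ occur in the chain $H$. Each $\cF_{(\de,0)}$ is spanned by the $W$-translates of its intersection with $\cF^-$, so $\Lambda$ maps $\cK$ onto $\cI$. This map is a bijection, because $\dim\cK=\dim\cS$. It carries $\hat\de'_j$ to $\hat\de_j$ and commutes with the $\cN_a$. Hence, for every $S$, the joint eigenspaces of the $\hat\de'_j$ have the same characters as the spaces $\cS_{(\de,0)}$ for $S=1$. By Eq.~\eqref{char} these are the characters in (O2), whose formula is valid for any ordering of the labels when $S=1$. The two Hermitian Hamiltonians thus have the same spectrum and multiplicities, which proves (O2).

Finally, consider
\[
 T(u)=\prod_{j=1}^N\Big(1-\frac{S_{0j}}{u-d_j}\Big).
\]
By the Yang--Baxter equation it satisfies $\sR(u-v)T_0(u)T_{0'}(v)=T_{0'}(v)T_0(u)\sR(u-v)$. It preserves $V\otimes\cK$, by the computation for $j<N$ in Section~\ref{sec.mono}, and it commutes with $\sH_-$. Therefore $\iota\,T(u)\,\iota^{-1}$ is a representation of $Y(\gl(m|n))$ on $\cS$ that commutes with $H_-$. Its generators of level zero are
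\begin{equation}\label{hidden}
 \iota\,\Big(\sum_{j=1}^NX_j\Big)\,\iota^{-1},\qquad X\in\gl(m|n).
\end{equation}
For $S=1$, the bijection $\Lambda:\cK\to\cI$ commutes with every $\sum_jX_j$. Hence $\cK\cong V^{\otimes N}$ as a $\gl(m|n)$-module, and (O3) follows.\qed

\section{Examples}\label{sec.exa}

\subsection{One-magnon states}

Let $N\ge2$, and suppose that $\ket1$ is bosonic with $\sigma_1=1$. For $a>1$ the bond vector $(a,1,\dots,1)$ has motif $(1,0,\dots,0)$. By (E1), $f_\de$ is proportional to $A_01=z_1+(\be-\be')/(2\rho_1)$. Hence $\Psi_\bs$ is proportional to $\sum_jc_j\,(\ket a\langle1|)_j\ket{1\cdots1}$, where
\[
 c_j=\cos2\theta_j+\frac{\be-\be'}{2\rho_1}\quad(\sigma_a=1),\qquad c_j=\sin2\theta_j\quad(\sigma_a=-1).
\]
Both states have energy $\bbe+N-1$.

\subsection{$\su(1|2)$, $N=3$}

Let the $+1$ eigenspace of $S$ contain one boson and one fermion, as in the first example of Ref.~\cite{CFGR20}. The motifs $000$, $001$, $010$, $011$, $100$, $101$, $110$, $111$ have degeneracies $2,2,6,2,4,4,6,1$. By Theorem~\ref{thm.Y}, these are the dimensions of eight inequivalent irreducible modules. For $H_-$ there are only four multiplets. They have dimensions $4,8,8,7$ and energies $0$, $\bbe+2$, $2\bbe+3$, $3\bbe+5$.

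\subsection{The higher Hamiltonians are needed}

Theorem~\ref{thm.Y} would be false with the commutant of $H$ alone. The energy of a motif depends only on $\sum_jj\,\de_j$ and $\sum_jj^2\de_j$. Thus for $N\ge6$ the motifs with ones at $\{1,2,6\}$ and at $\{4,5\}$ have the same energy, for every $\bbe$. Both occur, for instance, in the $\su(1|1)$ chain in which $S$ is the parity operator, where every motif has degeneracy one.

\subsection{Free energy}

Compare two involutions that are diagonal in the same basis. The inclusion--exclusion formula in (M2) also holds for characters, since the $\cN_a$ commute with $W$. In $\chi_{(\de,0)}+\chi_{(\de,1)}$ the terms with $\eta_N=0$ cancel, and the remaining groups $W_\eta$ contain only permutations. This sum is therefore independent of $S$. For $0<q<1$ and $x_a>0$, the function $Z_S=\tr(q^H\prod_ax_a^{\cN_a})$ then satisfies
\[
 q^{\cE(N)}Z_1\le Z_S\le Z_1 .
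\]
With the usual normalization $H/N^2$, the free energies per spin differ by at most $\cE(N)/N^3$. This tends to zero whenever $\bbe=o(N^2)$. For the present chain, it confirms the independence of the spin reversal conjectured in Ref.~\cite{BFG24}.

\subsection{Other root systems}

Take $k_\al=1$ and $|\al|^2=2$. For $D_N$, Theorem~\ref{thm.M} gives motifs with $\cE(j)=\frac12j(2N-j-1)$ for $j\le N-2$, and $\cE(N-1)=\cE(N)=\frac14N(N-1)$. For $E_8$ the numbers $\cE(j)$ are
\[
 46,\ 68,\ 91,\ 135,\ 110,\ 84,\ 57,\ 29 .
\]
In every representation of the Weyl group of $E_8$, each eigenvalue of $H$ is a sum of distinct members of this list. In the regular representation the motif $\de$ has degeneracy $\#\{w:\de(w)=\de\}$.

\section{Conclusions and outlook}\label{sec.conc}

We have shown that the extended motifs of the open supersymmetric HS chain are the joint eigenvalues of $N$ commuting projectors, and that they label the irreducible multiplets of a twisted super Yangian. Each tableau corresponds to an explicit eigenvector. The projectors exist for every root system. For $BC_N$, exchanging the two end nodes of the affine Dynkin diagram solves the chain with opposite boundary couplings and reveals its untwisted Yangian symmetry.

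Some questions remain open. The vectors $\Psi_\bs$ with different motifs are orthogonal, but we have not constructed an orthogonal basis inside a multiplet. Statement (Y3) suggests approaching this through the Bethe ansatz for the open Heisenberg chain, in the spirit of Ref.~\cite{JLM26}. The hidden generators~\eqref{hidden} are defined through a spectral subspace of the $d_j$, and we do not have a short formula for them in terms of spin operators. It would also be interesting to carry the argument over to the Koornwinder operators, which should lead to an open version of the $q$-deformed chain of Ref.~\cite{LPS22}.

\end{document}
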